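\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Uniformization of complex Randers metrics]{A short proof of the uniformization theorem for unitary invariant complex Randers metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cui, Guo and Zhou determined which unitary invariant complex Randers metrics are weakly K\"ahler, and which of these have constant holomorphic curvature.

We give a short proof of both results, starting from the definitions. Two first integrals of the radial horizontal field reduce the weakly K\"ahler condition to the equality of two quadratic polynomials. The same integrals give the holomorphic curvature in closed form.
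\end{abstract}

\maketitle

\section{Introduction}

Abate and Patrizio \cite{AP} extended the K\"ahler condition to complex Finsler metrics in three ways, called strongly K\"ahler, K\"ahler and weakly K\"ahler. The first two are equivalent by a theorem of Chen and Shen \cite{CS}. Cui, Guo and Zhou \cite{CGZ} separated the third from them by means of complex Randers metrics, which are singular along a hyperplane of directions. Smooth examples were found recently by Ge \cite{Ge} and by Li, Li and Qiu \cite{LLQ}.

The examples of \cite{CGZ} come from the following classification. Throughout, $D\subset\mathbb{C}^n$ is a domain and $n\geq2$; in dimension one every complex Finsler metric is Hermitian and K\"ahler. For $z\in D$ and $0\neq v\in T_z^{1,0}D$ we write
\[r:=|v|^2,\qquad t:=|z|^2,\qquad s:=\frac{|\langle z,v\rangle|^2}{r}.\]

\begin{theorem}[Cui--Guo--Zhou]\label{wk}
Let $F=\sqrt{r\phi(t,s)}$ be a unitary invariant complex Randers metric on $D$. Then $F$ is weakly K\"ahler if and only if, for some positive smooth function $f(t)$, either
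\begin{equation}\label{phi1}
\phi=\Big(\sqrt{f+\frac{tf'-f}{2t}s}+\sqrt{\frac{tf'+f}{2t}s}\Big)^2
\end{equation}
or
\begin{equation}\label{phi2}
\phi=f+f's.
\end{equation}
In the first case $tf'+f>0$ and $0\notin D$.
\end{theorem}

\begin{remark}
The metrics \eqref{phi2} are Hermitian and K\"ahler. Zhong \cite{Zhong} showed that a unitary invariant K\"ahler Finsler metric is Hermitian, and it is deduced from this in \cite{CGZ} that the metrics \eqref{phi1} are not K\"ahler.
\end{remark}

Unitary invariant metrics of constant holomorphic curvature were classified by Xia and Zhong \cite{XZh} in the weakly complex Berwald case. For weakly K\"ahler Randers metrics the answer is the uniformization theorem of \cite{CGZ}.

\begin{theorem}[Cui--Guo--Zhou]\label{mt}
Let $F=\sqrt{r\phi(t,s)}$ be a non-Hermitian unitary invariant complex Randers metric on $D$, and let $k\in\mathbb{R}$. Then $F$ is weakly K\"ahler with constant holomorphic curvature $k$ if and only if, for some constant $C>0$,
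\begin{equation}\label{model}
\phi=\Big(\sqrt{f-\frac k4f^2s}+\frac ft\sqrt{Cs}\Big)^2,\qquad f=\frac{t}{C+kt^2/4},
\end{equation}
and $D\subset\{z\neq0: C+k|z|^4/4>0\}$. After a constant rescaling of $F$ there are three cases, listed with their maximal domains, in which $c>0$ is a constant:
\begin{enumerate}
\item $k=4$, $\phi=\Big(\sqrt{\frac{t}{c^2+t^2}-\frac{t^2s}{(c^2+t^2)^2}}+\frac{c\sqrt s}{c^2+t^2}\Big)^2$ on $\mathbb{C}^n\setminus\{0\}$;
\item $k=0$, $\phi=c(\sqrt t+\sqrt s)^2$ on $\mathbb{C}^n\setminus\{0\}$;
\item $k=-4$, $\phi=\Big(\sqrt{\frac{t}{c^2-t^2}+\frac{t^2s}{(c^2-t^2)^2}}+\frac{c\sqrt s}{c^2-t^2}\Big)^2$ on $\{0<|z|<\sqrt c\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the statement in \cite{CGZ}, the outer square in (3) is missing, and the origin is included in (2) and (3). The formulas extend continuously to $z=0$, but $F$ vanishes identically there, so we leave this point out.
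\end{remark}

The proof in \cite{CGZ} starts from Zhong's formulas \cite{Zhong} for the spray and for the weakly K\"ahler equation. It derives a curvature formula for general $\phi$ (see also \cite{WXZ}), rewrites both equations in two auxiliary functions $U$ and $W$, and substitutes the Randers form. This produces expansions up to the fourth and seventh powers of $\sqrt s$. Their lowest coefficients give necessity, and sufficiency is left to a further computation.

The proof below needs neither the spray coefficients nor the inverse of the Levi matrix. The radial horizontal field $\chi$ annihilates $F^2$ and $\bar z^j\partial F^2/\partial\bar v^j$. For $F=\alpha+|\beta|$, these two facts determine the derivative of $y=\alpha/|\beta|$ along $\chi$. The weakly K\"ahler condition then becomes the quadratic identity \eqref{quad} in $y$, and the curvature becomes \eqref{K}. Each of these formulas gives necessity and sufficiency together. We also treat a second family of unitary invariant Randers metrics, which exists only for $n=2$ and is not considered in \cite{CGZ}.

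Several ingredients come from earlier work. Lemma \ref{basic} is standard; see \cite{AP} and \cite[Section 2]{LLQ}. The variables of Section 3 are those of Calabi's ansatz \cite{Ca}. The criterion in Lemma \ref{key} is a form of Zhong's equation, and the quantity $qQ/G$ there is the function $U/t$ of \cite{CGZ}. Our limit $y\to\infty$ corresponds to taking the lowest coefficient in $\sqrt s$ in \cite{CGZ}.

Section 2 expresses the weakly K\"ahler condition and the holomorphic curvature through $\chi$. Section 3 adds unitary invariance. Section 4 treats Randers metrics and proves the two theorems.

\section{Preliminaries}

Let $F$ be a complex Finsler metric and $G=F^2$, so that $G(z,\zeta v)=|\zeta|^2G(z,v)$ for $\zeta\in\mathbb{C}$. Subscripts denote derivatives in $v$, and subscripts after a semicolon denote derivatives in $z$. We work on an open set where $G$ is smooth and the Levi matrix $(G_{i\bar j})$ is positive definite. The Chern--Finsler connection is given by
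\[N^i_k:=G^{i\bar l}G_{\bar l;k},\qquad \delta_k:=\frac{\partial}{\partial z^k}-N^i_k\frac{\partial}{\partial v^i},\qquad \Gamma^i_{j;k}:=G^{i\bar l}\delta_kG_{j\bar l}.\]
We use the two vector fields
\[\chi:=v^k\delta_k,\qquad X:=v^k\frac{\partial}{\partial z^k}.\]
They agree on functions of $z,\bar z,\bar v$, and both annihilate $\bar z^j$ and $\bar v^j$.

\begin{definition}[See \cite{AP}]
The metric $F$ is weakly K\"ahler if
\[T_j:=G_i(\Gamma^i_{j;k}-\Gamma^i_{k;j})v^k=0\quad\text{for all }j.\]
Its holomorphic curvature is
\[K_F:=-\frac{2}{G^2}G_i\,\delta_{\bar k}(N^i_j)v^j\bar v^k.\]
\end{definition}

Note that $T_jv^j=0$ for every metric, by skew-symmetry.

\begin{lemma}\label{basic}
We have $\chi G_{\bar j}=0$, $\chi G=0$, and
\[T_j=\chi G_j-G_{;j},\qquad K_F=-\frac2G\,\bar\chi(X\log G).\]
\end{lemma}

\begin{proof}
The definition of $N^i_k$ says that $\delta_kG_{\bar j}=0$. Contracting with $\bar v^j$ gives $\delta_kG=0$, that is, $G_iN^i_k=G_{;k}$. Since $G_i=G_{i\bar l}\bar v^l$, we have $G_i\Gamma^i_{j;k}=\delta_kG_j$. Also $v^k\delta_jG_k=\delta_jG+G_kN^k_j=G_{;j}$. This gives the formula for $T_j$. Finally, $\bar\chi$ annihilates $G_i$, $v^j$ and $G$, so
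\[G_i\,\bar\chi(N^i_j)v^j=\bar\chi(G_iN^i_jv^j)=\bar\chi(XG)=G\,\bar\chi(X\log G).\qedhere\]
\end{proof}

\section{Unitary invariant Finsler metrics}

\begin{definition}[See \cite{Zhong}]
A complex Finsler metric $F$ on $D$ is unitary invariant if every $A\in U(n)$ preserves $D$ and satisfies $F(Az,Av)=F(z,v)$.
\end{definition}

For $z\neq0$ put
\[x:=\log t,\qquad \theta:=\frac{v^j\bar z^j}{t},\qquad q:=|\theta|^2,\qquad \omega:=\frac rt-q,\qquad \sigma:=\frac\omega q.\]
Thus $tq$ and $t\omega$ are the squared lengths of the components of $v$ parallel and orthogonal to $z$. We work on the dense set where $q>0$ and $\omega>0$. By continuity, it is enough to test the conditions $T_j=0$ and $K_F=k$ there. A dot denotes $d/dx=t\,d/dt$.

Differentiation gives $Xx=\theta$, $X\theta=-\theta^2$, $X\bar\theta=\omega$ and $X(r/t)=-\theta r/t$. Hence $Xq=\theta(\omega-q)$ and $X\omega=-2\theta\omega$, and so
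\begin{equation}\label{X}
X\log q=\theta(\sigma-1),\qquad X\log\sigma=-\theta(1+\sigma).
\end{equation}
Since $x$ and $\bar\theta$ are functions of $z,\bar z,\bar v$, we also have
\begin{equation}\label{chi}
\chi x=\theta,\qquad \chi\bar\theta=\omega.
\end{equation}
We regard $G=r\phi(t,s)$ as a function of $(x,\omega,q)$ and set
\[P:=\frac{\partial G}{\partial\omega},\qquad Q:=\frac{\partial G}{\partial q}.\]

\begin{lemma}\label{key}
Every unitary invariant metric satisfies $\chi(\theta Q)=0$ and
\begin{equation}\label{always}
\chi\Big(\frac{qQ}{G}\Big)=\theta\sigma\,\frac{qQ}{G}.
\end{equation}
It is weakly K\"ahler if and only if
\begin{equation}\label{crit}
\chi P=\theta Q.
\end{equation}
\end{lemma}

\begin{proof}
Write $\equiv$ for equality of covectors modulo multiples of $(\bar z^j)$. By the chain rule,
\[tG_j=P\bar v^j+(Q-P)\bar\theta\bar z^j,\qquad tG_{;j}\equiv(Q-P)\theta\bar v^j.\]
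The first formula gives $\bar z^jG_{\bar j}=\theta Q$, so $\chi(\theta Q)=0$ by Lemma \ref{basic}. Now \eqref{always} follows from $qQ=\bar\theta\cdot\theta Q$, $\chi G=0$ and $\chi\bar\theta=\omega=\bar\theta\theta\sigma$.

Since $\chi t=\theta t$, the first formula also gives $t\chi G_j\equiv(\chi P-\theta P)\bar v^j$. Hence
\[tT_j\equiv(\chi P-\theta Q)\bar v^j.\]
If $T=0$, then \eqref{crit} holds, because $v$ and $z$ are linearly independent. If \eqref{crit} holds, then $T$ is a multiple of $(\bar z^j)$. This multiple is zero because $T_jv^j=0$ and $\bar z^jv^j\neq0$.
\end{proof}

\section{Weakly K\"ahler metrics of Randers type and their uniformization}

Complex Randers metrics were introduced by Aldea and Munteanu \cite{AM}, who gave a general criterion for them to be weakly K\"ahler. Their holomorphic curvature was studied by Chen and Shen \cite{CS1}. We need only the definition.

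\begin{definition}[See \cite{AM}]
A complex Randers metric is a function $F=\alpha+|\beta|$, where $\alpha$ is the norm of a smooth Hermitian metric and $\beta$ is a smooth $(1,0)$-form.
\end{definition}

All conditions on $F$ are imposed where $F$ is smooth. The Levi matrix is positive definite there, because $\alpha$ is strictly plurisubharmonic in $v\neq0$ and $|\beta|$ is plurisubharmonic in $v$.

\begin{lemma}\label{normal}
If $F=\alpha+|\beta|$ is unitary invariant, then on $D\setminus\{0\}$
\[\alpha^2=a\omega+mq,\qquad |\beta|^2=\ell\omega+bq,\]
where $a,m>0$ and $\ell,b\geq0$ are smooth functions of $x$. Moreover $\ell b=0$, and $\ell=0$ if $n\geq3$.
\end{lemma}

\begin{proof}
Fix $z$ and $v\neq0$. As $\tau\downarrow0$, the quotient
\[\frac{F(v+\tau\xi)+F(v-\tau\xi)-2F(v)}{2\tau}\]
tends to $|\beta(\xi)|$ if $\beta(v)=0$, and to $0$ otherwise. Since $n\geq2$, the largest of these limits over $v\neq0$ is $|\beta(\xi)|$. So $F$ determines $|\beta|$ and $\alpha$, and both are unitary invariant. A Hermitian form invariant under the stabilizer $U(n-1)$ of $z$ is a combination of $\omega$ and $q$. The last assertion holds because $|\beta|^2$ has rank at most one.
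\end{proof}

When $\ell=0$ and $f:=a/t$, the relations $q=rs/t^2$ and $\omega=r/t-q$ give
\begin{equation}\label{dict}
\phi=\Big(\sqrt{f+\frac{m-a}{t^2}s}+\sqrt{\frac{b}{t^2}s}\Big)^2,\qquad \dot a=t(tf'+f).
\end{equation}
Thus \eqref{phi1} is the case $m=b=\dot a/2$, and \eqref{phi2} is the case $m=\dot a$, $b=0$. For $n=2$, the forms $\beta=\sqrt\ell\,(z^1v^2-z^2v^1)/t$ give the further possibility $\ell>0$.

\begin{proof}[Proof of Theorem \ref{wk}]
Where $\beta\neq0$, define $y$ and $Z$ by
\[y:=\frac{\alpha}{|\beta|},\qquad \chi y=-\theta\,y(y+1)Z.\]
Then $\chi\log\frac{y+1}{y}=\theta Z$ and $\chi\log\big(y(y+1)\big)=-\theta(2y+1)Z$.

\medskip
\noindent\emph{Step 1. On an interval where $b>0$, $F$ is weakly K\"ahler if and only if $m=b=\dot a/2$.}

Here $\ell=0$. Put $\kappa:=m/b$ and $w:=b/a$. From $G=(\alpha+|\beta|)^2$ we get $P=aF/\alpha$ and $Q=F(m/\alpha+b/|\beta|)$. Hence
\begin{equation}\label{data}
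\begin{gathered}
\sigma=w(y^2-\kappa),\qquad G=bq(y+1)^2,\\
P=a\,\frac{y+1}{y},\qquad Q=b\,\frac{(y+1)(y+\kappa)}{y}.
\end{gathered}
\end{equation}
In particular $qQ/G=(y+\kappa)/(y(y+1))$. Taking its logarithmic derivative in \eqref{always} and multiplying by $y+\kappa$, we find
\begin{equation}\label{Z}
\dot\kappa+(y^2+2\kappa y+\kappa)Z=w(y+\kappa)(y^2-\kappa).
\end{equation}
This determines $Z$. The criterion \eqref{crit}, divided by $\theta P$, reads
\[Z=w(y+\kappa)-\dot a/a.\]
Substitute this in \eqref{Z} and use $aw\kappa=m$. We see that $F$ is weakly K\"ahler if and only if
\begin{equation}\label{quad}
a\dot\kappa+2m(y+1)(y+\kappa)=\dot a\,(y^2+2\kappa y+\kappa).
\end{equation}
For fixed $x$, the variable $y$ takes every value in $(\sqrt\kappa,\infty)$, so this is an identity of polynomials. The coefficients of $y^2$ give $\dot a=2m$, and those of $y$ then give $\kappa=1$. Conversely, \eqref{quad} holds when $\dot a=2m$ and $\kappa=1$.

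\medskip
\noindent\emph{Step 2. If $F$ is weakly K\"ahler, then $\ell=0$.}

This step is needed only for $n=2$. Suppose that $\ell>0$ on an interval, so that $b=0$ there, and now put $\kappa:=a/\ell$. In place of \eqref{data} we have
\begin{gather*}
\sigma=\frac{m}{\ell(y^2-\kappa)},\qquad \frac{qQ}{G}=\frac{y^2-\kappa}{y(y+1)},\\
P=\ell\,\frac{(y+1)(y+\kappa)}{y},\qquad Q=m\,\frac{y+1}{y}.
\end{gather*}
Equations \eqref{always} and \eqref{crit} become, respectively,
\[-\ell(y^2+2\kappa y+\kappa)Z=\ell\dot\kappa+m,\qquad \ell(y^2-\kappa)Z=\dot\ell(y+\kappa)+\ell\dot\kappa-m.\]
Eliminating $Z$, we get for all $y>\sqrt\kappa$
\[\big(\dot\ell(y+\kappa)+\ell\dot\kappa-m\big)(y^2+2\kappa y+\kappa)+(\ell\dot\kappa+m)(y^2-\kappa)=0.\]
The coefficients of $y^3$, $y^2$ and $y$ give in turn $\dot\ell=0$, $\dot\kappa=0$ and $\kappa m=0$. This is a contradiction.

\medskip
\noindent\emph{Step 3. Conclusion.}

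If $\beta=0$, then $P=a$ and $Q=m$, so \eqref{crit} says $m=\dot a$. This is \eqref{phi2}. If $0\in D$, the function $f$ is smooth up to $t=0$, since $f(\tau^2)=\alpha^2(\tau e_1,e_2)$ is smooth and even in $\tau$.

Suppose that $F$ is weakly K\"ahler and $\beta$ is not identically zero. By Step 2 the open set $\{b>0\}$ is nonempty. By Step 1 we have $b=m$ on it. As $m$ is continuous and positive, this set is also closed in the interval of values of $x$. Hence $m=b=\dot a/2>0$ everywhere, which is \eqref{phi1} with $tf'+f>0$. The equality $m=b$ means that $\alpha=|\beta|$ on radial vectors. If $0\in D$, letting $z\to0$ along rays would give $\alpha=|\beta|$ on all of $T_0^{1,0}D$, which is impossible because $\beta$ has a kernel.

Conversely, a metric \eqref{phi1} has $m=b=\dot a/2$, and this is positive because $F(z,z)^2=2\dot a$. So it is weakly K\"ahler by Step 1.
\end{proof}

We turn to the curvature of the metrics \eqref{phi1}. For them $w=b/a=\dot a/(2a)>0$. Define three more functions of $x$ by
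\[u:=w-1,\qquad \lambda:=-\frac{4u}{a},\qquad \varepsilon:=\frac{\dot w}{w}-2u.\]
Then
\begin{equation}\label{lam}
\dot\lambda=-\frac{4w}{a}\,\varepsilon.
\end{equation}

\begin{proposition}\label{curv}
The holomorphic curvature of the metric \eqref{phi1} is
\begin{equation}\label{K}
K_F=\lambda-\frac{2\big[\dot\varepsilon+w\varepsilon(y+1)(3y-1)\big]}{b\,y(y+1)^2}.
\end{equation}
\end{proposition}

\begin{proof}
We use \eqref{data} with $\kappa=1$. It gives $\theta Q=G/(\bar\theta y)$, so $\chi(\bar\theta y)=0$ by Lemmas \ref{basic} and \ref{key}. Conjugating this and \eqref{chi}, and writing $\theta/y=\theta^2/(\theta y)$, we obtain
\begin{equation}\label{rules}
\bar\chi x=\bar\theta,\qquad \bar\chi(\theta y)=0,\qquad \bar\chi\theta=\omega,\qquad \bar\chi(\theta/y)=2\omega/y.
\end{equation}

Next we compute $X\log G$. From $y^2-1=\sigma/w$ and \eqref{X},
\[X\log(y+1)^2=\Big(1-\frac1y\Big)X\log(y^2-1)=-\theta\Big(1-\frac1y\Big)\Big(1+\sigma+\frac{\dot w}{w}\Big).\]
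Adding $X\log b=\theta(\dot w/w+2w)$ and $X\log q=\theta(\sigma-1)$ gives
\[X\log G=2u\theta+\frac\theta y\Big(1+\sigma+\frac{\dot w}{w}\Big)=\theta y+u\Big(\theta y+2\theta+\frac\theta y\Big)+\varepsilon\,\frac\theta y,\]
where we used $\sigma=(1+u)(y^2-1)$ and $\dot w/w=2u+\varepsilon$.

Now apply \eqref{rules}, with $\dot u=w(2u+\varepsilon)$ and $\omega=qw(y^2-1)$:
\begin{align*}
\bar\chi(X\log G)&=qw(2u+\varepsilon)\frac{(y+1)^2}{y}+2u\omega\,\frac{y+1}{y}+\frac{q\dot\varepsilon+2\varepsilon\omega}{y}\\
&=2uwq(y+1)^2+\frac qy\big[\dot\varepsilon+w\varepsilon(y+1)(3y-1)\big].
\end{align*}
By Lemma \ref{basic}, multiplication by $-2/G=-2/(bq(y+1)^2)$ gives \eqref{K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
By Theorem \ref{wk}, the non-Hermitian metric $F$ is weakly K\"ahler exactly when it has the form \eqref{phi1}, and then $0\notin D$. Consider such a metric. If $K_F=k$, letting $y\to\infty$ in \eqref{K} gives $\lambda=k$. Conversely, if $\lambda=k$, then $\varepsilon=0$ by \eqref{lam}, and \eqref{K} gives $K_F=k$.

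It remains to solve $\lambda=k$, that is,
\[\frac1a-\frac k4=\frac wa=-\frac12\,\frac{d}{dx}\Big(\frac1a\Big).\]
The solutions of this linear equation are $1/a=k/4+C/t^2$ with $C$ constant. The condition $w/a>0$ means $C>0$, and the condition $a>0$ means $C+kt^2/4>0$. For these solutions,
\[f=\frac at=\frac{t}{C+kt^2/4},\qquad b=wa=Cf^2,\qquad m-a=ua=-\frac k4t^2f^2.\]
By \eqref{dict}, they are precisely the metrics \eqref{model}.

Multiplying $G$ by a positive constant divides $K_F$ by that constant, so we may assume $k\in\{4,0,-4\}$. Taking $C=c^2$ for $k=\pm4$ and $C=1/c$ for $k=0$ gives (1)--(3).
\end{proof}

\end{document}
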